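\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{Exa}[theorem]{Example}
\newtheorem{Rem}[theorem]{Remark}
\newtheorem{Question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ct}{ct}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathbb Z}

\title{A character-theoretic approach to Newton polytopes of immanants}
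\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The immanants of a Jacobi--Trudi matrix are symmetric functions with non-negative coefficients, one for each irreducible character $\chi^\nu$ of the symmetric group. Zhang conjectured that all of them have saturated Newton polytopes. We determine which monomials occur in these immanants, and we use the answer to decide the conjecture for every $\nu$. In three or more variables, it holds for all skew shapes if and only if $\nu$ has at most three rows or the lengths of the columns of $\nu$ differ by at most one. In particular the conjecture is false, and the first partition for which it fails is $(2,1,1,1)$. The main step is to compare an irreducible character with an induced sign character on products of symmetrizers, by turning closed walks on words into closed walks on standard tableaux. This also gives an analogue of Gamas's theorem for totally non-negative matrices.
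\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We start with some background on Newton polytopes of symmetric polynomials and on the positivity of immanants, which leads to the conjecture studied here. Readers who know these subjects only need the notation of Section \ref{sec:newton} and Equation \eqref{eq:JT} before going to Section \ref{sec:results}.

\subsection{Symmetric polynomials and their Newton polytopes}
\label{sec:newton}

The \emph{support} of a polynomial $f=\sum f_\gamma x^\gamma$ in $x_1,\ldots,x_m$ is the set
\[
\Supp(f):=\{\gamma\in\Z_{\geq0}^m;\ f_\gamma\neq0\},
\]
and its \emph{Newton polytope} is the convex hull of $\Supp(f)$. Following Monical--Tokcan--Yong \cite{MTY}, we say that $f$ has a \emph{saturated Newton polytope}, or that $f$ is \emph{SNP}, if every lattice point of this polytope belongs to $\Supp(f)$. The zero polynomial is SNP.

If $\gamma$ is a vector of non-negative integers with sum $N$, we define its \emph{tails} by
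\[
t_r(\gamma):=N-(\text{the sum of the $r$ largest entries of $\gamma$}),\qquad r\geq1,
\]
appending zeros to $\gamma$ when needed. For partitions $\gamma$ and $\tau$ of $N$, the dominance relation $\gamma\leq\tau$ means that $t_r(\gamma)\geq t_r(\tau)$ for every $r$. We write $\tau'$ for the conjugate of $\tau$, and $y_+:=\max(y,0)$.

The Kostka number $K_{\tau\gamma}$ is positive exactly when $\gamma\leq\tau$. Hence the support of a Schur polynomial is
\begin{equation}
\label{eq:suppschur}
\Supp(s_\tau(x_1,\ldots,x_m))=\{\gamma\in\Z_{\geq0}^m;\ |\gamma|=|\tau|\text{ and }t_r(\gamma)\geq t_r(\tau)\text{ for every }r\}.
\end{equation}
This set is empty if $\tau$ has more than $m$ parts. Otherwise, by a theorem of Rado \cite{Rado}, it is the set of lattice points of the permutohedron whose vertices are the rearrangements of $\tau$. So Schur polynomials are SNP. A sum of Schur polynomials need not be SNP, since a union of permutohedra need not be convex. Many natural sums nevertheless have this property, see \cite{MTY} and \cite{MMS}.

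\subsection{Immanants}

Let $\chi^\nu$ be the irreducible character of $S_n$ indexed by $\nu\vdash n$. The corresponding \emph{immanant} of an $n\times n$ matrix $A$ is
\[
\Imm_\nu(A):=\sum_{w\in S_n}\chi^\nu(w)A_{1,w(1)}\cdots A_{n,w(n)}.
\]
We get the determinant for $\nu=(1^n)$ and the permanent for $\nu=(n)$. For $I\subset[n]$, we denote by $A_I$ the principal submatrix with rows and columns in $I$.

Immanants of Hermitian positive semidefinite matrices are non-negative, and a theorem of Gamas \cite{Gamas} tells us when they vanish. Namely, $\Imm_\nu(A)>0$ if and only if $[n]$ can be partitioned into sets $I_1,I_2,\ldots$ of sizes $\nu'_1,\nu'_2,\ldots$ such that each $A_{I_j}$ is invertible. Stembridge \cite{Ste91} proved that immanants are also non-negative on \emph{totally non-negative} matrices, that is, on real matrices with no negative minor.

\subsection{Jacobi--Trudi matrices}

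Let $\mu\subset\lambda$ be partitions with at most $n$ parts. We say that $\lambda/\mu$ is a skew shape with $n$ rows, and we consider its Jacobi--Trudi matrix
\begin{equation}
\label{eq:JT}
H_{\lambda/\mu}:=\big(h_{\lambda_i-\mu_j-i+j}(x_1,\ldots,x_m)\big)_{i,j=1,\ldots,n},
\end{equation}
where $h_d$ is the complete symmetric polynomial, $h_0=1$, and $h_d=0$ for $d<0$. The determinant of $H_{\lambda/\mu}$ is the skew Schur polynomial $s_{\lambda/\mu}$.

Goulden--Jackson \cite{GJ} conjectured that the other immanants of $H_{\lambda/\mu}$ also have non-negative coefficients. Greene \cite{Greene} proved this using Young's seminormal form, and Haiman \cite{Haiman} proved that they are even Schur-positive using Kazhdan--Lusztig theory. These theorems do not say which coefficients are non-zero. Zhang took up this question and, on the basis of computer experiments, proposed the following.

\begin{conjecture}[{Zhang, \cite[Conjecture 5.1]{Zhang}}]
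\label{conj:zhang}
For every skew shape $\lambda/\mu$ with $n$ rows and every $\nu\vdash n$, the polynomial $\Imm_\nu(H_{\lambda/\mu})$ is SNP.
\end{conjecture}

The case $\nu=(1^n)$ is the known statement that skew Schur polynomials are SNP. Zhang proved the case $\nu=(n)$, and the case $\nu=(n-1,1)$ under a border strip condition on the shape.

\subsection{Results}
\label{sec:results}

Our aim is to compute the support of $\Imm_\nu(H_{\lambda/\mu})$ for all $\nu$, $\lambda$ and $\mu$, and then to find all the partitions $\nu$ for which Conjecture \ref{conj:zhang} is true. The starting point is a version of Gamas's theorem.

\begin{Def}
\label{def:words}
Let $\nu\vdash n$ and $k:=\nu_1$. We denote by $\W_\nu$ the set of words $c=c_1\ldots c_n$ in which each letter $j\in[k]$ occurs exactly $\nu'_j$ times. We write $c^{-1}(j)\subset[n]$ for the set of positions of the letter $j$.
\end{Def}

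\begin{theorem}
\label{thm:gamas}
Let $\nu\vdash n$.
\begin{enumerate}
\item If $A$ is a totally non-negative $n\times n$ matrix, then $\Imm_\nu(A)>0$ if and only if $\prod_j\det(A_{c^{-1}(j)})>0$ for some $c\in\W_\nu$.
\item If $H=H_{\lambda/\mu}$, then a monomial occurs in $\Imm_\nu(H)$ if and only if it occurs in $\prod_j\det(H_{c^{-1}(j)})$ for some $c\in\W_\nu$.
\end{enumerate}
\end{theorem}

Item (2) can be made completely explicit.

\begin{Def}
\label{def:d}
An \emph{$r$-pair} of a word $c$ is a pair of positions $i<i'$ such that $c_i=c_{i'}$ and this letter occurs exactly $r-1$ times strictly between $i$ and $i'$. For a fixed skew shape $\lambda/\mu$, we define
\[
d_r(c):=\sum_{(i,i')}\big(\lambda_{i'}-\mu_i-(i'-i)+r\big)_+,
\]
where the sum is over the $r$-pairs of $c$.
\end{Def}

\begin{theorem}
\label{thm:support}
Let $\lambda/\mu$ be a skew shape with $n$ rows and $N$ boxes, and let $\nu\vdash n$. A monomial $x^\gamma$ of degree $N$ occurs in $\Imm_\nu(H_{\lambda/\mu})$ if and only if there exists $c\in\W_\nu$ such that
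\[
t_r(\gamma)\geq d_r(c)\quad\text{for every }r\geq1.
\]
\end{theorem}

We say that $\nu$ is \emph{balanced} if the lengths of its columns differ by at most one, that is, if $\nu'_1-\nu'_k\leq1$ for $k=\nu_1$. Our main result is the following classification.

\begin{theorem}
\label{thm:main}
Let $\nu\vdash n$.
\begin{enumerate}
\item Suppose that $\nu$ is balanced or has at most three rows. Then for every skew shape $\lambda/\mu$ with $n$ rows there is a partition $\tau$ such that $\Imm_\nu(H_{\lambda/\mu})$ and $s_\tau$ have the same support, in any number of variables. In particular, $\Imm_\nu(H_{\lambda/\mu})$ is SNP. If $\nu$ is balanced and $k=\nu_1$, then $\tau$ is given by
\begin{equation}
\label{eq:taubalanced}
t_r(\tau)=\sum_{1\leq i\leq n-kr}\big(\lambda_{i+kr}-\mu_i-(k-1)r\big)_+.
\end{equation}
\item For every other $\nu$, there is a skew shape $\lambda/\mu$ with $n$ non-empty rows such that $\Imm_\nu(H_{\lambda/\mu})$ fails to be SNP in $m$ variables for each $m\geq3$.
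\end{enumerate}
\end{theorem}

The bound $m\geq3$ is sharp. In two variables, Theorem \ref{thm:support} writes the support as a union of nested lattice segments, so it is always saturated. The partitions $(1^n)$, $(n)$ and $(n-1,1)$ are balanced, so item (1) contains the known cases of Conjecture \ref{conj:zhang} and removes the border strip condition. Item (1) also covers all partitions of $n\leq4$, and all partitions of $5$ except $(2,1,1,1)$.

\begin{Exa}
\label{exa:small}
Let $\nu=(2,1,1,1)$ and let $\lambda/\mu=(5,5,2,2,2)/(1,1)$, a connected shape with $14$ boxes. Then
\[
H_{\lambda/\mu}=\begin{pmatrix}
h_4&h_5&h_7&h_8&h_9\\
h_3&h_4&h_6&h_7&h_8\\
0&1&h_2&h_3&h_4\\
0&0&h_1&h_2&h_3\\
0&0&1&h_1&h_2
\end{pmatrix}.
\]
The set $\W_\nu$ has five elements, and Definition \ref{def:d} gives
\[
\begin{array}{c|ccccc}
c&21111&12111&11211&11121&11112\\ \hline
(d_1,d_2,d_3)&(5,3,1)&(4,2,0)&(6,0,0)&(6,1,0)&(7,2,1)
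\end{array}
\]
with $d_r=0$ for $r\geq4$. The vectors $(10,2,2)$ and $(8,6,0)$ have tails $(4,2,0)$ and $(6,0,0)$, so $x_1^{10}x_2^2x_3^2$ and $x_1^8x_2^6$ occur in the immanant. Their midpoint $(9,4,1)$ has tails $(5,1,0)$, and no word satisfies both $d_1\leq5$ and $d_2\leq1$. Hence $x_1^9x_2^4x_3$ does not occur, and Conjecture \ref{conj:zhang} is false.
\end{Exa}

\begin{Exa}
\label{exa:straight}
The conjecture also fails for straight shapes. Take $\nu=(2,1^5)$, $\lambda=(4,4,2,2,2,1,1)$ and $\mu=\emptyset$. Let $c^j\in\W_\nu$ be the word with its letter $2$ in position $j$. The sequence $(d_1,d_2,\ldots)$ is $(7,5,3,1,0,\ldots)$ for $c^2$ and $(9,4,1,0,\ldots)$ for $c^4$. Thus $(9,2,2,2,1)$ and $(7,4,4,0,1)$ are in the support. Their midpoint $(8,3,3,1,1)$ has $t_1=8$ and $t_3=2$. It is not in the support, because $d_3(c^j)\geq3$ for $j\leq2$ and $d_1(c^j)\geq9$ for $j\geq3$.
\end{Exa}

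Let us describe the proofs. By work of Goulden--Jackson and Stembridge, Theorem \ref{thm:gamas} reduces to a statement about the values of characters on products of symmetrizers of intervals. On such a product, an induced sign character is a sum over closed walks on words. As in Greene's work, an irreducible character is a sum of non-negative terms indexed by closed walks on standard tableaux. In Theorem \ref{thm:characters} we show that each walk of the first kind produces a strictly positive term of the second kind. This reduces the support of an immanant to supports of skew Schur polynomials. Theorem \ref{thm:main} then comes down to deciding whether a single word can minimize all the functions $d_r$ at once.

\subsection{Outline}

Section \ref{sec:orthogonal} recalls Young's orthogonal form and locates the non-zero entries of a symmetrizer. In Section \ref{sec:characters} we compare irreducible and induced characters. Section \ref{sec:JT} collects what we need about Jacobi--Trudi matrices and their principal minors. In Section \ref{sec:optimal} we construct optimal words. Theorems \ref{thm:gamas}, \ref{thm:support} and \ref{thm:main} are proved in Section \ref{sec:proofs}, and Section \ref{sec:further} lists some questions.

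\section{Young's orthogonal form}
\label{sec:orthogonal}

We refer to \cite[Chapter 3]{JK} for the representation theory used in this section.

Fix $\nu\vdash n$. For a standard tableau $T$ of shape $\nu$, let $\ct_T(i)$ be the column index minus the row index of the box containing $i$. The irreducible representation with character $\chi^\nu$ has an orthonormal basis $(v_T)$, indexed by these tableaux, on which $s_i=(i,i+1)$ acts by
\begin{equation}
\label{eq:orthogonal}
s_iv_T=\frac1d\,v_T+\sqrt{1-\frac1{d^2}}\;v_{s_iT},\qquad d=\ct_T(i+1)-\ct_T(i).
\end{equation}
Here $d=1$ if $i$ and $i+1$ lie in the same row, and $d=-1$ if they lie in the same column. In both cases the second term is absent. Otherwise $|d|\geq2$, and the tableau $s_iT$ obtained by exchanging $i$ and $i+1$ is standard.

For an interval $J\subset[n]$, let $S_J\subset S_n$ be the subgroup fixing each element outside $J$, and define the \emph{symmetrizer}
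\[
z_J:=\sum_{w\in S_J}w.
\]
We write $T\sim_JT'$ if each number outside $J$ occupies the same box in $T$ and in $T'$. The boxes containing the elements of $J$ then form the same skew diagram in both tableaux. Recall that a skew diagram is a \emph{horizontal strip} if it has at most one box in each column.

The non-negativity in the next lemma is due to Greene \cite{Greene}. We include a proof because we need to know exactly which entries are positive.

\begin{lemma}
\label{lem:entries}
We have $\langle v_{T'},z_Jv_T\rangle\geq0$ for all $T$ and $T'$. The inequality is strict if and only if $T\sim_JT'$ and the elements of $J$ occupy a horizontal strip in $T$.
\end{lemma}

\begin{proof}
Let $\Omega$ be an equivalence class of $\sim_J$, and let $\theta$ be the skew diagram occupied by $J$. The span $V_\Omega$ of the vectors $v_T$ with $T\in\Omega$ is stable under $S_J$. On this span, $z_J/|S_J|$ is the orthogonal projection onto the $S_J$-invariant vectors.

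By Equation \eqref{eq:orthogonal}, a vector $\sum_{T\in\Omega}f(T)v_T$ is invariant if and only if, for all $T\in\Omega$ and all $i$ with $i,i+1\in J$, we have
\begin{equation}
\label{eq:invariant}
\begin{aligned}
f(T)&=0&&\text{if }d=-1,\\
f(T)\sqrt{1-1/d}&=f(s_iT)\sqrt{1+1/d}&&\text{if }|d|\geq2.
\end{aligned}
\end{equation}
Any two standard fillings of $\theta$ are connected by exchanges of consecutive entries that stay among standard fillings. Hence an invariant vector with one vanishing coordinate is zero, and the space of invariants has dimension at most one.

Suppose that $\theta$ is not a horizontal strip, and choose two vertically adjacent boxes of $\theta$. Fill first the other boxes of $\theta$ that lie weakly above and weakly to the left of the lower one, then the two chosen boxes, and then the rest. This gives a tableau in $\Omega$ with $d=-1$ for some $i$. So there is no non-zero invariant, and $z_J$ vanishes on $V_\Omega$.

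Suppose now that $\theta$ is a horizontal strip. The values of $\ct_T$ on $J$ are distinct, and two of them differ by one only when the corresponding boxes are adjacent in a row. Thus $\ct_T(j)-\ct_T(i)\notin\{0,-1\}$ for $i<j$ in $J$, and
\[
f(T):=\prod_{\substack{i,j\in J\\ i<j}}\Big(1+\frac1{\ct_T(j)-\ct_T(i)}\Big)^{1/2}
\]
is positive. Passing from $T$ to $s_iT$ replaces the factor $\sqrt{1+1/d}$ by $\sqrt{1-1/d}$ and permutes the other factors. So $f$ satisfies \eqref{eq:invariant}. The entries of $z_J$ on $V_\Omega$ are therefore the positive numbers $|S_J|f(T)f(T')/\|f\|^2$.
\end{proof}

\begin{Exa}
Let $\nu=(2,1)$, and list the two tableaux so that their first rows are $12$ and $13$. Then
\[
z_{\{1,2\}}=\begin{pmatrix}2&0\\0&0\end{pmatrix},\qquad
z_{\{2,3\}}=\frac12\begin{pmatrix}1&\sqrt3\\ \sqrt3&3\end{pmatrix},\qquad
z_{\{1,2,3\}}=0.
\]
\end{Exa}

\section{Characters of products of symmetrizers}
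\label{sec:characters}

Let $\K\subset\mathbb R[S_n]$ be the cone of non-negative linear combinations of products $z_{J_1}\cdots z_{J_l}$, where $J_1,\ldots,J_l$ are intervals. It contains $1$ and is closed under multiplication. By Lemma \ref{lem:entries}, every irreducible character is non-negative on $\K$.

The group $S_n$ acts on the vector space with basis $(e_c)_{c\in\W_\nu}$ by
\[
w\cdot e_c:=\sgn(w)\,e_{c\circ w^{-1}}.
\]
This representation is induced from the sign representation of $S_{\nu'_1}\times\cdots\times S_{\nu'_k}$, and we denote its character by $\varepsilon^{\nu'}$. Young's rule gives
\begin{equation}
\label{eq:young}
\varepsilon^{\nu'}=\sum_{\kappa\leq\nu}K_{\kappa'\nu'}\chi^\kappa,
\end{equation}
and all coefficients in this sum are positive. See \cite{KLS} for combinatorial formulas for induced sign characters on products of this kind. The goal of this section is the following theorem.

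\begin{theorem}
\label{thm:characters}
Let $z\in\K$ and $\nu\vdash n$. Then $\chi^\nu(z)>0$ if and only if $\varepsilon^{\nu'}(z)>0$.
\end{theorem}

For the proof we need a way to pass from words to tableaux.

\begin{Def}
\label{def:shape}
For a word $u$, let $\sh(u)$ be the partition whose $r$-th part is the number of letters occurring at least $r$ times in $u$. Appending a letter to $u$ adds one box to $\sh(u)$. For $c\in\W_\nu$ we have $\sh(c)=\nu$, and we let $T(c)$ be the standard tableau in which $1,\ldots,i$ occupy $\sh(c_1\ldots c_i)$ for each $i$.
\end{Def}

In other words, $i$ lies in row $r$ of $T(c)$ when $c_i$ is the $r$-th occurrence of its letter.

\begin{Exa}
For $\nu=(3,2)$, the words $c=21132$ and $c'=21312$ give
\[
T(c)=\begin{matrix}1&2&4\\3&5&\end{matrix}\qquad\text{and}\qquad T(c')=\begin{matrix}1&2&3\\4&5&\end{matrix}.
\]
The two words differ by a rearrangement of the distinct letters in positions $J=\{3,4,5\}$. The two tableaux agree outside $J$, and $J$ occupies a horizontal strip.
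\end{Exa}

\begin{lemma}
\label{lem:words}
Let $J$ be an interval and let $c,c'\in\W_\nu$ agree outside $J$. If the letters $c_i$ with $i\in J$ are distinct, then $\langle v_{T(c')},z_Jv_{T(c)}\rangle>0$.
\end{lemma}

\begin{proof}
Write $J=\{p+1,\ldots,q\}$. For $i\leq p$ and for $i\geq q$, the prefixes of length $i$ of $c$ and $c'$ are rearrangements of each other. Hence $T(c)\sim_JT(c')$.

A letter that occurs at least $r+1$ times in $c_1\ldots c_q$ occurs at least $r$ times in $c_1\ldots c_p$. So
\[
\sh(c_1\ldots c_q)_{r+1}\leq\sh(c_1\ldots c_p)_r\quad\text{for every }r\geq1,
\]
which says that $J$ occupies a horizontal strip. The claim follows from Lemma \ref{lem:entries}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:characters}]
Both characters are non-negative on $\K$, so we may assume that $z=z_{J_1}\cdots z_{J_l}$. Equation \eqref{eq:young} gives $\varepsilon^{\nu'}(z)\geq\chi^\nu(z)$, which proves one implication.

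Suppose that $\varepsilon^{\nu'}(z)>0$. Expanding this trace in the basis $(e_c)$, we find words $c^0,c^1,\ldots,c^l=c^0$ such that $e_{c^{s-1}}$ has a non-zero coefficient in $z_{J_s}e_{c^s}$ for $s=1,\ldots,l$. In particular, $c^{s-1}$ and $c^s$ agree outside $J_s$. The letters of $c^s$ in $J_s$ are distinct, since otherwise a transposition in $S_{J_s}$ would act on $e_{c^s}$ by $-1$ and we would have $z_{J_s}e_{c^s}=0$.

Now expand the trace $\chi^\nu(z)$ in the basis $(v_T)$. All terms are non-negative by Lemma \ref{lem:entries}, so
\[
\chi^\nu(z)\geq\prod_{s=1}^l\langle v_{T(c^{s-1})},z_{J_s}v_{T(c^s)}\rangle.
\]
The right-hand side is positive by Lemma \ref{lem:words}.
\end{proof}

\begin{corollary}
If $z\in\K$ and $\chi^\kappa(z)>0$, then $\chi^\nu(z)>0$ for every $\nu\geq\kappa$.
\end{corollary}

\begin{proof}
By Equation \eqref{eq:young} we have $\varepsilon^{\nu'}(z)>0$, so Theorem \ref{thm:characters} applies.
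\end{proof}

\section{Basic properties of Jacobi--Trudi matrices}
\label{sec:JT}

Throughout this section $\lambda/\mu$ is a skew shape with $n$ rows and $N$ boxes, and $H=H_{\lambda/\mu}$. We set
\[
a_i:=\lambda_i-i\qquad\text{and}\qquad b_i:=\mu_i-i.
\]
Both sequences are strictly decreasing, $a_i\geq b_i$, and $H_{ij}=h_{a_i-b_j}$.

\subsection{The element of the group algebra}

For an $n\times n$ matrix $A$, define
\[
[A]:=\sum_{w\in S_n}A_{w(1),1}\cdots A_{w(n),n}\,w.
\]
We have $\chi^\nu(w)=\chi^\nu(w^{-1})$ and $\varepsilon^{\nu'}(w)=\sgn(w)\,|\{c\in\W_\nu;\ c\circ w=c\}|$. It follows that
\begin{equation}
\label{eq:evaluations}
\chi^\nu([A])=\Imm_\nu(A)\qquad\text{and}\qquad\varepsilon^{\nu'}([A])=\sum_{c\in\W_\nu}\prod_j\det(A_{c^{-1}(j)}).
\end{equation}
The second formula is the Littlewood--Merris--Watkins identity, see \cite{MW}. We will use the following two results.

\begin{proposition}[{Stembridge, \cite[Theorem 2.1]{Ste91}}]
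\label{prop:stembridge}
If $A$ is totally non-negative, then $[A]\in\K$.
\end{proposition}

\begin{proposition}[Goulden--Jackson, \cite{GJ}]
\label{prop:GJ}
The coefficient of every monomial $x^\gamma$ in $[H]$ belongs to $\K$.
\end{proposition}

\begin{proof}
We give a short proof for completeness. Consider matrices whose rows and columns are indexed by the integers from $b_n$ to $a_1$. For such a matrix $M$, and weakly decreasing $n$-tuples $u$ and $v$ of indices, put
\[
\Phi_M(u,v):=\sum_{w\in S_n}\Big(\prod_{i=1}^nM_{u_{w(i)},v_i}\Big)w.
\]
Let $S_u\subset S_n$ be the stabilizer of $u$, and let $z_u$ be the sum of its elements. Note that $z_u$ is a product of symmetrizers of intervals. Expanding the entries of $MM'$ and sorting the tuple of intermediate indices, we get
\begin{equation}
\label{eq:binet}
\Phi_{MM'}(u,v)=\sum_y\frac1{|S_y|}\Phi_M(u,y)\Phi_{M'}(y,v),
\end{equation}
where $y$ runs over the weakly decreasing $n$-tuples.

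Suppose that $M=1+xE_{p+1,p}$, where $E_{p+1,p}$ is a matrix unit. Then $\Phi_M(u,v)=0$ unless, for some $e\geq0$, the tuple $v$ is obtained from $u$ by changing the last $e$ entries equal to $p+1$ into $p$. In that case $w$ contributes if and only if the pairs $(u_{w(i)},v_i)$ form the same multiset as the pairs $(u_i,v_i)$. These permutations make up the double coset $S_uS_v$, so
\[
\Phi_M(u,v)=\frac{x^e}{|S_u\cap S_v|}\,z_uz_v.
\]

The product of the matrices $1+xE_{p+1,p}$, taken in decreasing order of $p$, is $(h_{p-q}(x))_{p,q}$. Multiplying these for $x=x_1,\ldots,x_m$ gives $M=(h_{p-q}(x_1,\ldots,x_m))_{p,q}$. For this matrix $[H]=\Phi_M(a,b)$, and the result follows from Equation \eqref{eq:binet}.
\end{proof}

\subsection{Principal minors}

We first recall the support of a skew Schur polynomial; see \cite{McN} for the description of its extreme terms by overlaps of rows.

Let $\theta=\alpha/\beta$ be a skew shape, and let $\tau_r$ be the number of its columns of length at least $r$. In a semistandard tableau of shape $\theta$, any $r$ letters fill at most $\tau_1+\cdots+\tau_r$ boxes. Filling each column with $1,2,3,\ldots$ from the top gives a semistandard tableau of weight $\tau$. So $s_\tau$ occurs in $s_\theta$, and $\tau$ dominates all the other constituents. Since $s_\theta$ is Schur-positive, we conclude that $\Supp(s_\theta)=\Supp(s_\tau)$. Moreover, $t_r(\tau)$ counts the boxes of $\theta$ that have a box of $\theta$ exactly $r$ rows below them. Hence
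\begin{equation}
\label{eq:overlap}
t_r(\tau)=\sum_s(\alpha_{s+r}-\beta_s)_+.
\end{equation}

\begin{proposition}
\label{prop:minors}
For each $c\in\W_\nu$ there is a partition $\tau(c)$ of $N$ such that $t_r(\tau(c))=d_r(c)$ for every $r\geq1$. The polynomial $\prod_j\det(H_{c^{-1}(j)})$ has non-negative coefficients and the same support as $s_{\tau(c)}$.
\end{proposition}

\begin{proof}
Let $I=\{i_1<\cdots<i_l\}$, and put $\alpha_s:=a_{i_s}+s+n$ and $\beta_s:=b_{i_s}+s+n$ for $s\leq l$. Then $\beta\subset\alpha$ are partitions and $H_I=H_{\alpha/\beta}$, so $\det(H_I)=s_{\alpha/\beta}$. For $s+r\leq l$ we have
\[
\alpha_{s+r}-\beta_s=a_{i_{s+r}}-b_{i_s}+r=\lambda_{i_{s+r}}-\mu_{i_s}-(i_{s+r}-i_s)+r.
\]
When $I=c^{-1}(j)$, the pairs $(i_s,i_{s+r})$ are the $r$-pairs of $c$ with letter $j$. Finally, a product of skew Schur polynomials is the skew Schur polynomial of the shape obtained by placing the factors in disjoint rows and columns. The result follows by applying Equation \eqref{eq:overlap} to this shape.
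\end{proof}

\section{Optimal words}
\label{sec:optimal}

We keep the notation of Section \ref{sec:JT}. We call $c\in\W_\nu$ \emph{optimal} if $d_r(c)\leq d_r(c')$ for all $c'\in\W_\nu$ and all $r\geq1$. In this section we prove that optimal words exist when $\nu$ is balanced or has at most three rows.

The idea is to make the letters as evenly distributed as possible on every interval of positions. This principle goes back to the inequalities for products of minors of Fallat--Gekhtman--Johnson \cite{FGJ} and Skandera \cite{Ska}. For products of Schur functions it appears in \cite{FFLP} and \cite{LPP}. We only need the elementary form below.

For $r\geq1$ and $y\in\Z$, define
\[
U_r(y):=\{i\in[n];\ b_i\leq y<a_i+r\}.
\]
Since $a$ and $b$ are decreasing, $U_r(y)$ is an interval, possibly empty.

\begin{lemma}
\label{lem:windows}
For every $c\in\W_\nu$ we have
\[
d_r(c)=\sum_{y\in\Z}\sum_{j=1}^k\big(|c^{-1}(j)\cap U_r(y)|-r\big)_+.
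\]
\end{lemma}

\begin{proof}
Two positions $i<i'$ both lie in $U_r(y)$ if and only if $b_i\leq y<a_{i'}+r$. This happens for $(a_{i'}-b_i+r)_+$ values of $y$. So $d_r(c)$ is the sum over $y$ of the number of $r$-pairs contained in $U_r(y)$. An interval containing $e$ occurrences of a letter contains $(e-r)_+$ of the $r$-pairs with that letter.
\end{proof}

\begin{proposition}
\label{prop:balanced}
If $\nu$ is balanced and $k=\nu_1$, then the periodic word $c=12\ldots k\,12\ldots k\,12\ldots$ of length $n$ is optimal.
\end{proposition}

\begin{proof}
The word $c$ belongs to $\W_\nu$ because $\nu$ is balanced. For every interval $U$ and every $c'\in\W_\nu$, we have
\[
\sum_{j=1}^k\big(|(c')^{-1}(j)\cap U|-r\big)_+\geq(|U|-kr)_+.
\]
Equality holds for $c'=c$. Indeed, the numbers $|c^{-1}(j)\cap U|$ differ by at most one, so either all of them are at least $r$ or all of them are at most $r$. Now apply Lemma \ref{lem:windows}.
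\end{proof}

For partitions with three rows, the optimal word may depend on the skew shape. We find it by improving two letters at a time.

\begin{lemma}
\label{lem:folding}
For every $\nu$, there is a word $c\in\W_\nu$ that minimizes $d_1$ and has the following properties for all distinct letters $j$ and $j'$.
\begin{enumerate}
\item If $\nu'_j>\nu'_{j'}$, then the subword formed by the letters $j$ and $j'$ begins and ends with $j$.
\item If $\nu'_j=\nu'_{j'}$, then the letters $j$ and $j'$ alternate in this subword.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the words minimizing $d_1$, choose one that minimizes
\[
E(c):=\sum_U\sum_{j=1}^k|c^{-1}(j)\cap U|^2,
\]
where $U$ runs over the intervals of $[n]$. Fix distinct letters $j$ and $j'$ with $\delta:=\nu'_j-\nu'_{j'}\geq0$, and put $D:=\max(\delta,1)$. Let $g(i)$ be the number of letters $j$ minus the number of letters $j'$ in $c_1\ldots c_i$. Then $g(0)=0$ and $g(n)=\delta$. We claim that
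\begin{equation}
\label{eq:range}
\max g-\min g\leq D.
\end{equation}

Let $\varphi(y)$ be the distance from $y\in\Z$ to $2D\Z$. The function $\varphi$ takes values in $[0,D]$, is the identity on this interval, and satisfies $|\varphi(y+1)-\varphi(y)|=1$. So $\tilde g:=\varphi\circ g$ has the same endpoints as $g$, and it makes steps $\pm1$ exactly where $g$ does. It therefore comes from a word $\tilde c\in\W_\nu$, obtained from $c$ by rearranging the letters $j$ and $j'$.

Consider an interval $U=\{p+1,\ldots,q\}$. The total number of letters $j$ and $j'$ in $U$ is the same for $c$ and $\tilde c$. The differences between the two counts satisfy
\[
|\tilde g(q)-\tilde g(p)|\leq|g(q)-g(p)|.
\]
By convexity and Lemma \ref{lem:windows}, we get $d_1(\tilde c)\leq d_1(c)$ and $E(\tilde c)\leq E(c)$. If \eqref{eq:range} fails, choose $p<q$ at which $g$ attains its two extreme values. The displayed inequality is then strict, so $E(\tilde c)<E(c)$. This contradicts the choice of $c$ and proves the claim.

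If $\delta\geq1$, then \eqref{eq:range} forces $g$ to stay in $[0,\delta]$. Its first and last non-zero steps must then be upward, which is property (1). If $\delta=0$, then $g$ takes only two values, which is property (2).
\end{proof}

\begin{proposition}
\label{prop:three}
If $\nu$ has at most three rows, then the word $c$ of Lemma \ref{lem:folding} is optimal.
\end{proposition}

\begin{proof}
No letter occurs more than three times, so $d_r$ vanishes on $\W_\nu$ for $r\geq3$. It remains to show that $c$ minimizes $d_2$. Let $p:=\nu_3$, so that $1,\ldots,p$ are the letters occurring three times. If $p=0$, then $d_2$ vanishes as well, so assume that $p\geq1$.

Among $1,\ldots,p$, let $j$ be the letter whose first occurrence comes last. Before this occurrence there is no letter greater than $p$, by property (1), and no repeated letter, by property (2). Hence $c_1\ldots c_p$ is a permutation of $1,\ldots,p$. By the symmetric argument, so is $c_{n-p+1}\ldots c_n$. If two letters alternate and occur equally often, the one that starts first also ends first. So the two permutations are equal. We conclude that, for $i\leq p$, the letter $c_i$ occurs first in position $i$ and last in position $n-p+i$.

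For an interval $U$ and $c'\in\W_\nu$, the sum $\sum_j(|(c')^{-1}(j)\cap U|-2)_+$ is the number of letters with three occurrences in $U$. Each position outside $U$ rules out at most one of the letters $1,\ldots,p$. So this number is at least $(p-n+|U|)_+$. For $c'=c$ and $U=\{u,\ldots,v\}$, it is the number of $i$ with $u\leq i\leq v-n+p$, which equals $(p-n+|U|)_+$. By Lemma \ref{lem:windows}, the word $c$ minimizes $d_2$.
\end{proof}

\section{Proof of the main theorems}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:gamas}]
For item (1), Proposition \ref{prop:stembridge} lets us apply Theorem \ref{thm:characters} to $z=[A]$. The claim follows from Equation \eqref{eq:evaluations}, since each product of minors in that equation is non-negative.

For item (2), let $z$ be the coefficient of $x^\gamma$ in $[H]$. It belongs to $\K$ by Proposition \ref{prop:GJ}. By Theorem \ref{thm:characters} and Equation \eqref{eq:evaluations}, the monomial $x^\gamma$ occurs in $\Imm_\nu(H)$ if and only if it occurs in $\sum_c\prod_j\det(H_{c^{-1}(j)})$. By Proposition \ref{prop:minors}, there is no cancellation in this sum.
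\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:support}]
Item (2) of Theorem \ref{thm:gamas} and Proposition \ref{prop:minors} give
\begin{equation}
\label{eq:union}
\Supp(\Imm_\nu(H_{\lambda/\mu}))=\bigcup_{c\in\W_\nu}\Supp(s_{\tau(c)}).
\end{equation}
The theorem now follows from Equation \eqref{eq:suppschur}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, item (1)]
By Propositions \ref{prop:balanced} and \ref{prop:three}, there is an optimal word $c$. Then $\tau(c)$ dominates $\tau(c')$ for every $c'\in\W_\nu$. So the union in Equation \eqref{eq:union} is $\Supp(s_{\tau(c)})$, which is saturated by Rado's theorem. In the balanced case, the $r$-pairs of the periodic word are the pairs $(i,i+kr)$, and this gives Equation \eqref{eq:taubalanced}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, item (2)]
Let $\ell:=\nu'_1$ be the number of rows of $\nu$, and put $k:=\nu_1$ and $p:=\nu_\ell$. By hypothesis,
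\[
\ell\geq4\qquad\text{and}\qquad\nu'_k\leq\ell-2.
\]
In particular $1\leq p<k<n$.

We first construct the shape. Split $[n]$ into consecutive intervals $C_1,\ldots,C_{\ell-2}$ of sizes
\[
|C_s|=\nu_s\quad\text{for }s\leq\ell-3,\qquad|C_{\ell-2}|=\nu_{\ell-2}+\nu_{\ell-1}+\nu_\ell.
\]
Put $L:=6n^3$ and $L':=2n^2$. Let $L_s:=L$ for $s\leq\ell-3$ and $L_{\ell-2}:=L'$. For $i\in C_s$, define
\[
\lambda_i:=\sum_{s'\geq s}L_{s'}\qquad\text{and}\qquad\mu_i:=\sum_{s'>s}L_{s'}.
\]
Thus $\lambda/\mu$ is a chain of rectangles, and the $s$-th one has $|C_s|$ rows of length $L_s$.

For $c\in\W_\nu$, let $c|_s$ be the subword in the positions $C_s$. The number of $r$-pairs of $c$ contained in $C_s$ is
\[
P_{r,s}(c):=t_r(\sh(c|_s)).
\]
Every $r$-pair $(i,i')$ satisfies $0\leq i'-i-r\leq n$. If $i$ and $i'$ both lie in $C_s$, then the contribution of the pair to $d_r(c)$ is between $L_s-n$ and $L_s$. If they lie in different intervals, then $\lambda_{i'}\leq\mu_i$ and the contribution is zero. Hence
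\begin{equation}
\label{eq:bounds}
\sum_s(L_s-n)P_{r,s}(c)\leq d_r(c)\leq\sum_sL_sP_{r,s}(c).
\end{equation}
The right-hand side is $t_r(\sigma(c))$, where
\[
\sigma(c):=\sum_sL_s\sh(c|_s)
\]
is a partition of $|\lambda|-|\mu|$ with even parts. By Theorem \ref{thm:support}, the vector $\sigma(c)$ is in the support whenever it has at most $m$ parts.

We now choose two words. Let $c^0$ be the concatenation of the words $12\ldots\nu_i$ for $i=1,\ldots,\ell$. For $s\leq\ell-3$, the subword $c^0|_s$ has no repeated letter, and $c^0|_1=12\ldots k$ because $\ell\geq4$. In $c^0|_{\ell-2}$, the letters $1,\ldots,p$ occur three times and the others at most twice. The letter $k$ occurs there at most once, because $\nu'_k\leq\ell-2$.

Let $c^1$ be obtained from $c^0$ by exchanging the letter $k$ in $C_1$ with a letter $1$ in $C_{\ell-2}$. Then $P_{1,1}(c^1)=1$ and $P_{2,1}(c^1)=0$. In $c^1|_{\ell-2}$, the letters $2,\ldots,p$ occur three times and the others at most twice.

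Both $\sigma(c^0)$ and $\sigma(c^1)$ have at most three parts, so they are in the support for every $m\geq3$. Their midpoint $\gamma$ is a partition, and so it is a lattice point of the Newton polytope. From the description of the two words,
\begin{equation}
\label{eq:midpoint}
t_1(\gamma)\leq\frac L2+nL'=5n^3\qquad\text{and}\qquad t_2(\gamma)=\Big(p-\frac12\Big)L'=pL'-n^2.
\end{equation}

It remains to see that $\gamma$ is not in the support. Let $c\in\W_\nu$. If $c|_s$ has a repeated letter for some $s\leq\ell-3$, then Equations \eqref{eq:bounds} and \eqref{eq:midpoint} give
\[
d_1(c)\geq L-n>5n^3\geq t_1(\gamma).
\]
Otherwise, each of the letters $1,\ldots,p$ occurs at most $\ell-3$ times outside $C_{\ell-2}$. These letters occur $\ell$ times in $c$, so each of them occurs at least three times in $C_{\ell-2}$. Thus $P_{2,\ell-2}(c)\geq p$, and
\[
d_2(c)\geq p(L'-n)>pL'-n^2=t_2(\gamma).
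\]
In both cases $c$ violates one of the inequalities of Theorem \ref{thm:support}. Hence $x^\gamma$ does not occur in $\Imm_\nu(H_{\lambda/\mu})$, and this polynomial is not SNP.
\end{proof}

\begin{Rem}
Stembridge \cite{Ste92} conjectured that the virtual characters corresponding to the monomial symmetric functions are non-negative on products of symmetrizers of intervals. Theorem \ref{thm:characters} is consistent with this prediction and would follow from it. Indeed, $\chi^\nu$ and $\varepsilon^{\nu'}$ are positive combinations of the same monomial characters, namely those indexed by $\kappa\leq\nu$. Our proof does not use that conjecture.
\end{Rem}

\section{Further directions}
\label{sec:further}

\subsection{Straight shapes}
The shapes in the proof of item (2) of Theorem \ref{thm:main} are disconnected. Examples \ref{exa:small} and \ref{exa:straight} show that saturation can also fail for connected shapes and for straight shapes. The list of good partitions may still be longer for these classes.

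\begin{Question}
For which $\nu\vdash n$ is $\Imm_\nu(H_{\lambda/\emptyset})$ SNP for every partition $\lambda$ with $n$ parts?
\end{Question}

\subsection{Lorentzian polynomials}
In the cases covered by item (1) of Theorem \ref{thm:main}, the support is that of a Schur polynomial, and hence is M-convex. This is a necessary condition for a polynomial to be Lorentzian. Huh--Matherne--M\'esz\'aros--St.~Dizier \cite{HMMS} proved that Schur polynomials become Lorentzian after replacing each $x^\gamma$ by $x^\gamma/\gamma!$.

\begin{Question}
For which $\nu$ does the same hold for all the polynomials $\Imm_\nu(H_{\lambda/\mu})$?
\end{Question}

\subsection{The Schur expansion}
By Equation \eqref{eq:union}, in sufficiently many variables the dominance-maximal Schur constituents of $\Imm_\nu(H_{\lambda/\mu})$ are the maximal elements of $\{\tau(c);\ c\in\W_\nu\}$. Our method gives no information on the remaining constituents.

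\begin{Question}
Which Schur functions occur in $\Imm_\nu(H_{\lambda/\mu})$?
\end{Question}

\end{document}
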